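\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\aper}{a^{\mathrm{per}}}
\DeclareMathOperator{\opn}{Op_N}

\title{A short proof of quantum ergodicity for periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantum ergodicity theorem of McKenzie and Sabri for Schr\"odinger operators on periodic graphs. The variance estimate uses only the support of the Fourier transform of an eigenvector, the Cauchy--Schwarz inequality and Parseval's identity. It holds in finite volume, with an explicit constant. We also show that one clause of the arXiv statement, which weakens the hypothesis for locally constant observables, is false in general, and we prove that clause when the Floquet eigenvectors do not depend on the quasimomentum.
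\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive quantum ergodicity for periodic graphs from elementary Fourier analysis. A sequence of finite graphs is called quantum ergodic when, in any orthonormal eigenbasis, most of the probability densities $|\psi|^2$ look evenly spread if tested against a bounded function.

The first theorems of this kind concern expanders converging to a tree \cite{ALM,AS}. McKenzie and Sabri \cite{MS} treated $\Z^d$-periodic graphs under an assumption on the Floquet eigenvalues, which Liu \cite{Liu} verified for all periodic potentials on $\Z^d$. The proof in \cite{MS} averages the observable along the Schr\"odinger evolution and writes the result as a phase space operator through an Egorov-type lemma. It then sends the time to infinity and expands the Hilbert--Schmidt norm of the limit in products of four Floquet eigenprojections. The method has since been adapted to quantum walks \cite{BS,KS}.

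The closest simplification we know is due to Cao and Xiang \cite{CX}. For the adjacency matrix of a Dirichlet box in $\Z^d$, they compute the time average as a matrix in the sine basis, and they remark that this also works with periodic conditions when an explicit basis is known. The resolvent method of Bordenave, Letrouit and Sabri \cite{BLS} avoids Floquet theory, but to reach all bounded observables it needs a hypothesis which fails on $\Z^d$.

The proof given here has no time evolution and no symbol calculus, and it estimates the variance without diagonalizing any Floquet matrix. It rests on two observations.
\begin{itemize}
\item An eigenvector can charge two quasimomenta only if their Floquet matrices have a common eigenvalue. All other entries in the Fourier matrix of the observable can therefore be erased, and what is left has small Hilbert--Schmidt norm.
\item On an eigenvector, the main term of \cite{MS} is the expectation of the observable averaged over translations. Its stated properties are then immediate.
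\end{itemize}

The tools are classical. The Floquet transform, the Hilbert--Schmidt bound and the final use of Parseval's identity are shared with \cite{MS}. Counting pairs of frequencies with the same energy and a given difference is a standard device for eigenfunctions of the flat torus \cite{Zyg,LR,HR}. Centering at an averaged observable also occurs in \cite[\S1.2.2]{MS} and \cite{BLS}, for matrix observables. What we add is that these tools alone give the general criterion, for any number of bands.

\subsection{Main results}
We work in the setting of \cite{MS}. The graph $\Gamma$ is connected, locally finite, and invariant under translation by linearly independent vectors $\fa_1,\dots,\fa_d$. Its fundamental cell is $V_f=\{v_1,\dots,v_\nu\}$, so every vertex is uniquely $k_\fa+v_q$, where $k\in\Z^d$ and $k_\fa=\sum_i k_i\fa_i$. The translates $k_\fa+V_f$ are the \emph{blocks}. We write $\psi(k,q)=\psi(k_\fa+v_q)$ and $\psi(k)=(\psi(k,q))_{q\le\nu}\in\C^\nu$.

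Let $H=\cA+Q$, with $\cA$ the adjacency matrix and $Q$ a real periodic potential. By periodicity, $(H\psi)(k)=\sum_{n\in\Z^d}h_n\psi(k+n)$ for some $\nu\times\nu$ matrices $h_n$, finitely many of them nonzero. The \emph{Floquet matrix} is the Hermitian matrix
\[
H(\theta)=\sum_{n\in\Z^d}\ee^{2\pi\ii n\cdot\theta}h_n\,,\qquad \theta\in\R^d/\Z^d\,,
\]
and its eigenvalues are denoted by $E_1(\theta),\dots,E_\nu(\theta)$.

For $N\ge2$, identify $\LL_N^d=\{0,\dots,N-1\}^d$ with $(\Z/N\Z)^d$. Let $\Gamma_N$ be the union of the blocks with $k\in\LL_N^d$, and let $H_N$ be $H$ on $\ell^2(\Gamma_N)$ with periodic boundary conditions. Throughout, $(\psi_u)_{u\in\Gamma_N}$ is an arbitrary orthonormal eigenbasis of $H_N$. An \emph{observable} is a function $a=a_N:\Gamma_N\to\C$, acting by multiplication. Its averages are
\[
\langle a\rangle=\frac1{|\Gamma_N|}\sum_{v\in\Gamma_N}a(v)\,,\qquad \langle a\rangle_q=\frac1{N^d}\sum_{k\in\LL_N^d}a(k,q)\,.
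\]

The next two statements are Theorems 1.1 and 1.2 of \cite{MS}, the first with an explicit rate, and the second without one clause which we discuss below.

\begin{thm}[Case $\nu=1$]\label{thm:one}
Suppose $V_f=\{o\}$, and let $L=\max\{\|n\|_\infty:o+n_\fa\sim o\}$. If $|a|\le1$, then
\[
\frac1{|\Gamma_N|}\sum_{u}\big|\langle\psi_u,a\psi_u\rangle-\langle a\rangle\big|^2\le\frac{2dL}{N}\,.
\]
\end{thm}

To state the general case we need the unitary Fourier transform
\[
\widehat\psi(r)=\frac1{N^{d/2}}\sum_{k\in\LL_N^d}\ee^{-2\pi\ii r\cdot k/N}\psi(k)\in\C^\nu\,,\qquad r\in\LL_N^d\,.
\]
The operator $\opn(\overline a)$ of \cite[\S2.4]{MS} acts on $\widehat\psi(r)$ by the matrix $\sum_EP_E(r)D_aP_E(r)$. Here $D_a=\mathrm{diag}(\langle a\rangle_q)$, and the $P_E(r)$ are the spectral projections of $H(r/N)$ for its distinct eigenvalues $E$. Thus
\begin{equation}\label{e:op}
\langle\psi,\opn(\overline a)\psi\rangle=\sum_{q=1}^\nu\langle a\rangle_q\sum_{r\in\LL_N^d}\sum_{E}\big|[P_E(r)\widehat\psi(r)](q)\big|^2\,.
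\end{equation}

\begin{thm}[General case]\label{thm:gen}
Assume that for all $s,w\in\{1,\dots,\nu\}$,
\begin{equation}\label{e:ass}
\lim_{N\to\infty}\ \max_{m\in\LL_N^d\setminus\{0\}}\frac{\#\{r\in\LL_N^d:E_s(\frac{r+m}N)=E_w(\frac rN)\}}{N^d}=0\,.
\end{equation}
\begin{enumerate}[\rm(i)]
\item Every sequence of observables with $|a_N|\le1$ satisfies
\begin{equation}\label{e:main}
\lim_{N\to\infty}\frac1{|\Gamma_N|}\sum_u\big|\langle\psi_u,a\psi_u\rangle-\langle\psi_u,\opn(\overline a)\psi_u\rangle\big|^2=0\,.
\end{equation}
For real $a$, one has $\min_q\langle a\rangle_q\le\langle\psi_u,\opn(\overline a)\psi_u\rangle\le\max_q\langle a\rangle_q$.
\item If $a$ is \emph{locally constant}, that is, constant on each block, then $\langle\psi_u,\opn(\overline a)\psi_u\rangle=\langle a\rangle$. This covers every observable when $\nu=1$.
\end{enumerate}
\end{thm}

We deduce both theorems from one inequality. Define
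\[
R_m=\Big\{r\in\LL_N^d:\ \sigma\Big(H\Big(\frac{r+m}N\Big)\Big)\cap\sigma\Big(H\Big(\frac rN\Big)\Big)\ne\emptyset\Big\}\,,\qquad \rho_N=\max_{m\ne0}\frac{|R_m|}{N^d}\,.
\]
The set $R_m$ is the union of the $\nu^2$ sets counted in \eqref{e:ass}, so that assumption says exactly that $\rho_N\to0$. Let $\aper(k,q)=\langle a\rangle_q$ be the average of $a$ over translations.

\begin{prp}\label{prp:var}
For every $N\ge2$ and every observable $a$,
\begin{equation}\label{e:var}
\sum_u\big|\langle\psi_u,(a-\aper)\psi_u\rangle\big|^2\le\rho_N\sum_{v\in\Gamma_N}|a(v)|^2\,.
\end{equation}
\end{prp}

In the arXiv text of \cite{MS}, part (ii) of the theorem also asserts that for locally constant observables, \eqref{e:ass} is needed only for $w=s$.\footnote{All references to \cite{MS} are to the arXiv text. We have not compared it with the journal version, where this clause may have been amended.} This is the one clause we left out, and the reason is that it is false.

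\begin{prp}\label{prp:counter}
There is a connected $\Z$-periodic graph, with $\nu=3$ and $Q=0$, which satisfies \eqref{e:ass} for all $w=s$ but violates \eqref{e:main} for a locally constant observable. This holds whether the Floquet eigenvalues are labeled increasingly or as analytic branches.
\end{prp}

The clause is true when the Floquet eigenvectors do not depend on $\theta$, see Proposition~\ref{prp:const}. This includes the tensor products to which it is applied in \cite[\S3.4]{MS}.

\subsection{Structure of the paper}
Section~\ref{sec:proof} contains the whole proof of Proposition~\ref{prp:var} and Theorem~\ref{thm:gen}. Theorem~\ref{thm:one} follows in Section~\ref{sec:scalar} by counting the zeros of a polynomial. Section~\ref{sec:comp}, which is not needed for either theorem, deals with the clause on $w=s$.

\section{Proof of the general criterion}\label{sec:proof}

\subsection{Step 1}
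We first locate the Fourier transform of an eigenvector. Transforming the identity $(H_N\psi)(k)=\sum_nh_n\psi(k+n)$, we see that $H_N\psi=\lambda\psi$ implies
\begin{equation}\label{e:fiber}
H(r/N)\,\widehat\psi(r)=\lambda\,\widehat\psi(r)\qquad\text{for all }r\in\LL_N^d\,.
\end{equation}
If $\widehat\psi(r)$ and $\widehat\psi(r+m)$ are both nonzero, then $\lambda$ is an eigenvalue of both Floquet matrices, so $r\in R_m$.

\subsection{Step 2}
We now prove Proposition~\ref{prp:var}. Subtracting $\aper$ from $a$ removes the Fourier mode $m=0$ and leaves the others unchanged. Expanding $\psi$ and $a$ in Fourier series therefore gives
\begin{equation}\label{e:expand}
\langle\psi,(a-\aper)\psi\rangle=\frac1{N^{d/2}}\sum_{m\ne0}\sum_{r\in\LL_N^d}\sum_{q=1}^\nu\overline{\widehat\psi(r+m,q)}\;\widehat a(m,q)\;\widehat\psi(r,q)\,.
\end{equation}
If $\psi$ is an eigenvector, the terms with $r\notin R_m$ vanish by Step 1. So \eqref{e:expand} equals $\langle\widehat\psi,B\widehat\psi\rangle$, where $B$ is the matrix with entries
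\[
B\big((r+m,q),(r,q)\big)=N^{-d/2}\,\widehat a(m,q)\qquad\text{for }m\ne0,\ r\in R_m,\ q\le\nu\,,
\]
and zeros elsewhere. The matrix $B$ is the same for all eigenvectors, and $(\widehat\psi_u)$ is an orthonormal basis. By Cauchy--Schwarz and then Parseval,
\[
\sum_u|\langle\widehat\psi_u,B\widehat\psi_u\rangle|^2\le\sum_u\|B\widehat\psi_u\|^2=\|B\|_{HS}^2=\sum_{m\ne0}\frac{|R_m|}{N^d}\sum_{q=1}^\nu|\widehat a(m,q)|^2\le\rho_N\sum_{v\in\Gamma_N}|a(v)|^2\,.
\]
This is \eqref{e:var}.\qed

\subsection{Step 3}
It remains to identify the main term. Let $\psi$ be a unit eigenvector with eigenvalue $\lambda$. By \eqref{e:fiber}, $P_E(r)\widehat\psi(r)$ equals $\widehat\psi(r)$ if $E=\lambda$ and is zero otherwise. The sum over $E$ in \eqref{e:op} is thus $|\widehat\psi(r,q)|^2$, and Parseval gives
\begin{equation}\label{e:mainterm}
\langle\psi,\opn(\overline a)\psi\rangle=\sum_{q=1}^\nu\langle a\rangle_q\sum_{k\in\LL_N^d}|\psi(k,q)|^2=\langle\psi,\aper\psi\rangle\,.
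\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By \eqref{e:mainterm} and \eqref{e:var}, the average in \eqref{e:main} is at most $\rho_N$, which tends to zero by \eqref{e:ass}. Moreover, \eqref{e:mainterm} is a convex combination of the numbers $\langle a\rangle_q$. For real $a$ it lies between their minimum and their maximum. For locally constant $a$ these numbers all equal $\langle a\rangle$, which gives (ii).
\end{proof}

\begin{rem}[Spectral intervals]
Given an interval $I$, require in the definition of $R_m$ that the common eigenvalue lie in $I$. Steps 1 and 2 then prove \eqref{e:var} with the sum restricted to the eigenvectors whose eigenvalue is in $I$. This recovers \cite[Remark 2.4]{MS}.
\end{rem}

\section{Scalar fibers}\label{sec:scalar}

For $\nu=1$, we bound $\rho_N$ using the Schwartz--Zippel lemma \cite{Sch,Zip}. We include its proof in the form we need.

\begin{lem}\label{lem:sz}
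A nonzero Laurent polynomial $p(z_1,\dots,z_d)$ with exponents in $[-L,L]^d$ has at most $2dLN^{d-1}$ zeros whose coordinates are all $N$-th roots of unity.
\end{lem}

\begin{proof}
For $d=1$, $z^Lp$ is a nonzero polynomial of degree at most $2L$. For $d>1$, write $p=\sum_jp_j(z')z_d^j$ and fix $j$ with $p_j\not\equiv0$. By induction, $p_j$ vanishes for at most $2(d-1)LN^{d-2}$ choices of $z'$, and each of these gives at most $N$ zeros of $p$. Each of the remaining choices, of which there are at most $N^{d-1}$, gives at most $2L$ zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $S=\{n\in\Z^d:o+n_\fa\sim o\}$, so that $H(\theta)=Q(o)+\sum_{n\in S}\ee^{2\pi\ii n\cdot\theta}$. Fix $m\in\LL_N^d\setminus\{0\}$. Then $r\in R_m$ if and only if
\[
p(z)=\sum_{n\in S}\big(\ee^{2\pi\ii n\cdot m/N}-1\big)z^n
\]
vanishes at $z=(\ee^{2\pi\ii r_j/N})_{j\le d}$. Since $\Gamma$ is connected, $S$ generates $\Z^d$. The nontrivial character $n\mapsto\ee^{2\pi\ii n\cdot m/N}$ is therefore not identically $1$ on $S$, so $p\not\equiv0$. Lemma~\ref{lem:sz} gives $\rho_N\le2dL/N$. As $\aper=\langle a\rangle$ when $\nu=1$, the theorem follows from \eqref{e:var}.
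\end{proof}

\section{Complementary results}\label{sec:comp}

\subsection{A counterexample for locally constant observables}
The argument for the clause on $w=s$ in \cite[\S2.4]{MS} uses the relation $\operatorname{tr}(P_wP_s)=\delta_{s,w}$ between band projections. But there $P_s$ belongs to $H(\frac{r+m}N)$ and $P_w$ to $H(\frac rN)$, so the relation need not hold. To exploit this we take a tensor product, as in \cite[\S3.4]{MS}, and cut it into blocks obliquely.

\begin{proof}[Proof of Proposition~\ref{prp:counter}]
Take the vertex set $\frac13\Z\subset\R$, with $\fa_1=1$ and $V_f=\{0,\frac13,\frac23\}$. Write each vertex as $[k,j]=k+\frac j3$, with $k\in\Z$ and $j\in\{-1,0,1\}$. Join $[k,j]$ to $[k\pm1,j']$ whenever $M_{jj'}=1$, where
\[
M=\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}.
\]
The graph is connected: the rows $j=\pm1$ are two infinite paths, and each vertex $[k,0]$ has neighbors in both. The matrix $M$ has eigenvalues $\mu=2,1,-1$, with orthonormal eigenvectors
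\[
g_2=\tfrac1{\sqrt3}(1,1,1)\,,\qquad g_1=\tfrac1{\sqrt2}(1,0,-1)\,,\qquad g_{-1}=\tfrac1{\sqrt6}(1,-2,1)\,.
\]

We first check \eqref{e:ass} for $w=s$. The matrix $H(\theta)$ represents $H$ on the functions satisfying $\psi(v+1)=\ee^{2\pi\ii\theta}\psi(v)$. In the coordinates $(\psi([0,j]))_j$, this action is $c(\theta)M$, with $c(\theta)=2\cos2\pi\theta$. The analytic branches are therefore $2c$, $c$, $-c$, and the eigenvalues in increasing order are $\min(2c,-c)$, $c$, $\max(2c,-c)$. In either labeling, $E_s(\theta+\alpha)=E_s(\theta)$ implies $\mu\,c(\theta+\alpha)=\mu'c(\theta)$, where $\mu=\mu'$ or $\{\mu,\mu'\}=\{2,-1\}$. This equation reads
\[
\operatorname{Re}\big[(\mu\,\ee^{2\pi\ii\alpha}-\mu')\,\ee^{2\pi\ii\theta}\big]=0\,.
\]
For $\alpha\notin\Z$ we have $\mu\,\ee^{2\pi\ii\alpha}\ne\mu'$, so it has two solutions $\theta$ modulo $1$. There are five pairs $(\mu,\mu')$, so for $w=s$ the fraction in \eqref{e:ass} is at most $10/N$.

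Now let $N$ be even, and take the locally constant observable $a(v)=(-1)^{\lfloor v\rfloor}$. It satisfies $a([k,j])=(-1)^k\epsilon_j$ with $\epsilon=(-1,1,1)$. All the averages $\langle a\rangle_q$ vanish, so $\opn(\overline a)=0$. The functions
\[
\phi_{r,\mu}([k,j])=N^{-1/2}\,\ee^{2\pi\ii rk/N}g_\mu(j)\,,\qquad r\in\LL_N,\ \mu\in\{2,1,-1\}\,,
\]
form an orthonormal eigenbasis, with eigenvalues $\mu\,c(r/N)$. Since $c(\theta+\frac12)=-c(\theta)$, the vectors
\[
\psi_r^\pm=\tfrac1{\sqrt2}\big(\phi_{r,1}\pm\phi_{r+N/2,-1}\big)\,,\qquad r\in\LL_N\,,
\]
together with the $\phi_{r,2}$, form another orthonormal eigenbasis. We have $\langle\phi_{r,2},a\phi_{r,2}\rangle=0$, while
\begin{align*}
\langle\psi_r^\pm,a\psi_r^\pm\rangle&=\frac1{2N}\sum_{k=0}^{N-1}(-1)^k\sum_j\epsilon_j\big(g_1(j)\pm(-1)^kg_{-1}(j)\big)^2\\
&=\pm\sum_j\epsilon_j\,g_1(j)\,g_{-1}(j)=\mp\frac1{\sqrt3}\,.
\end{align*}
For this basis, the average in \eqref{e:main} equals $\frac{2N}{3N}\cdot\frac13=\frac29$ for every even $N$.
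\end{proof}

\subsection{Constant Floquet eigenvectors}
The clause does hold under an additional hypothesis, by the proof of Section~\ref{sec:proof}.

\begin{prp}\label{prp:const}
Suppose $\C^\nu$ has an orthonormal basis $(f_s)$ such that $H(\theta)f_s=E_s(\theta)f_s$ for all $\theta$ and $s$. If \eqref{e:ass} holds for all $w=s$, then \eqref{e:main} holds for locally constant observables with $|a_N|\le1$.
\end{prp}

\begin{proof}
Here $\widehat a(m,q)=\widehat a(m,1)$ for all $q$. The sum over $q$ in \eqref{e:expand} is thus $\widehat a(m,1)$ times the scalar product $\langle\widehat\psi(r+m),\widehat\psi(r)\rangle_{\C^\nu}$, which we may compute in the basis $(f_s)$. By \eqref{e:fiber}, $\langle f_s,\widehat\psi(r)\rangle=0$ unless $E_s(r/N)=\lambda$. Step 2 therefore applies with $s$ in place of $q$, and with
\[
R_{m,s}=\big\{r\in\LL_N^d:E_s\big(\tfrac{r+m}N\big)=E_s\big(\tfrac rN\big)\big\}
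\]
in place of $R_m$. Together with \eqref{e:mainterm}, it bounds the average in \eqref{e:main} by the maximum of $|R_{m,s}|/N^d$ over $m\ne0$ and $s\le\nu$, which tends to zero.
\end{proof}

\end{document}
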